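\documentclass[reqno,english]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{othertheorem}{Theorem}
\renewcommand{\theothertheorem}{\Alph{othertheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\SN}{\mathbb{S}^N}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Beckner's inequalities under moment constraints]{Sharp Beckner's Inequalities under Higher-Order Moment Constraints on $\mathbb{S}^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in every dimension $N\geq3$ the inequality
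\[
\frac{\alpha}{2}\int_{\SN}uP_Nu\,dw+(N-1)!\int_{\SN}u\,dw-\frac{(N-1)!}{N}\log\int_{\SN}e^{Nu}dw\geq0
\]
is valid down to $\alpha=\frac1{2N+2}$ when $e^{Nu}$ is orthogonal to the spherical harmonics of degrees $1$, $2$ and $3$. No symmetry is assumed, the coefficient is optimal, and the only extremals are constants. With two orders of vanishing moments we obtain the optimal coefficient $\frac1{N+2}$ on $\mathbb S^3$ and $\mathbb S^4$. For arbitrary order and dimension we reach $\frac{N}{N-1}$ times the reciprocal of the Delsarte--Goethals--Seidel number. The sharp results come from a contour integral over complex powers of the density, which also gives a short new proof of the generalized Chang--Yang inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Sharp Beckner's inequality}
Let $dw$ be the rotation-invariant probability measure on $\SN$, and let $\mathcal H_k$ be the space of spherical harmonics of degree $k$. The Paneitz operator $P_N$ annihilates constants and acts on $\mathcal H_k$, $k\geq1$, as multiplication by $\Gamma(k+N)/\Gamma(k)$. Beckner \cite{Beckner} proved that
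\[
J_{\alpha,N}(u):=\frac{\alpha}{2}\int_{\SN}uP_Nu\,dw+(N-1)!\int_{\SN}u\,dw-\frac{(N-1)!}{N}\log\int_{\SN}e^{Nu}dw
\]
is nonnegative on $H^{\frac N2}(\SN)$ when $\alpha=1$. We ask how far $\alpha$ can be lowered on the sets
\[
\mathcal L_{N,m}:=\Big\{u\in H^{\frac N2}(\SN):\ \int_{\SN}e^{Nu}Y\,dw=0\ \text{ for all }Y\in\mathcal H_1\oplus\dots\oplus\mathcal H_m\Big\}.
\]

The case $m=1$ is the center-of-mass condition. The generalized Chang--Yang conjecture, which grew out of \cite{CY87,CY95}, predicted the answer $\frac12$. Gui and Moradifam \cite{GM} settled it on $\mathbb S^2$. For $N\geq3$, Gui, Li, Wei and Ye proved it for axially symmetric functions in \cite{GLWYa} and removed the symmetry in \cite{GLWYb}.

\begin{othertheorem}[\cite{GLWYa,GLWYb}]\label{thmA}
If $N\geq3$ and $\alpha\geq\frac12$, then $J_{\alpha,N}\geq0$ on $\mathcal L_{N,1}$, with equality only at constants.
\end{othertheorem}

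Both papers classify stable critical points. All critical points were later classified in \cite{GHLWXY}. These arguments start from the Kazdan--Warner identity, which eliminates the Lagrange multipliers when $m=1$ but does not do so for larger $m$.

On the circle, Widom \cite{Widom} showed that the answer is $\frac1{m+1}$ for every $m$. In higher dimensions, Chang and Hang \cite{CH} and Hang \cite{Hang} found that the relevant quantity is the least number $N_m(\SN)$ of nodes in a positive cubature formula of degree $m$. They proved almost sharp inequalities with an unspecified additive constant. The Delsarte--Goethals--Seidel bound \cite{DGS} gives $N_m(\SN)\geq D_{N,m}$, where
\[
D_{N,2k}:=\binom{N+k}{N}+\binom{N+k-1}{N},\qquad D_{N,2k+1}:=2\binom{N+k}{N}.
\]
Equality holds for $m=1,2,3$, with the values $2$, $N+2$ and $2N+2$; see \cite{HW,Putterman}.

Zhou and Zou \cite{ZZ} recently reached the endpoint $\alpha=1/N_m(\SN)$ with a finite additive constant. They work with the smaller operator $(-\Delta)^{N/2}$, for which they show that the constant cannot be zero in high dimensions. On the CR sphere, Li and Sun \cite{LS} obtained sharp inequalities under holomorphic moment constraints of every order. For $P_N$, the natural common extension of Widom's theorem and Theorem \ref{thmA} is the following.

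\begin{conjecture}\label{conj}
If $\alpha\geq1/D_{N,m}$, then $J_{\alpha,N}\geq0$ on $\mathcal L_{N,m}$.
\end{conjecture}

Our main result proves the case $m=3$ in every dimension $N\geq3$, and the case $m=2$ in dimensions three and four.

\begin{theorem}\label{main}
Assume that either
\begin{enumerate}
\item[(a)] $m=3$, $N\geq3$ and $\alpha\geq\frac1{2N+2}$, or
\item[(b)] $m=2$, $N\in\{3,4\}$ and $\alpha\geq\frac1{N+2}$.
\end{enumerate}
Then $J_{\alpha,N}(u)\geq0$ for all $u\in\mathcal L_{N,m}$, with equality exactly when $u$ is constant.
\end{theorem}

We do not prove Conjecture \ref{conj} for $m=2$, $N\geq5$, or for $m\geq4$. In these cases we miss it by a factor that is independent of $m$ and tends to $1$ as $N\to\infty$.

\begin{theorem}\label{allm}
The conclusion of Theorem \ref{main} holds for all $N\geq3$, $m\geq1$ and
\[
\alpha\geq\frac{N}{(N-1)D_{N,m}}.
\]
\end{theorem}

The thresholds in Theorem \ref{main} are optimal, and so is the order $m^{-N}$ in Theorem \ref{allm}.

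\begin{proposition}\label{optimal}
Suppose that $J_{\alpha,N}\geq0$ on $\mathcal L_{N,m}$. Then $\alpha\geq\binom{N+m}{N}^{-1}$. If $m\in\{2,3\}$, then $\alpha\geq1/D_{N,m}$.
\end{proposition}

In particular, for $m=2$ and $N\geq5$ the largest possible value of $1/\alpha$ lies between $N+1-\frac2N$ and $N+2$.

We derive both theorems from improved logarithmic Hardy--Littlewood--Sobolev inequalities. The unconstrained inequality is due to Beckner \cite{Beckner} and Carlen and Loss \cite{CL}; see \cite{GKSV} for a version involving first moments. Write $f_k$ for the component of $f\in L^1(\SN)$ in $\mathcal H_k$. Let $\mathcal D_{N,m}$ be the set of probability densities with $f_1=\dots=f_m=0$, and put
\[
\Ent(f):=\int_{\SN}f\log f\,dw,\qquad
\mathcal E(f):=\sum_{k\geq1}\gamma_k\|f_k\|_2^2,\qquad
\gamma_k:=\frac{N!\,\Gamma(k)}{2\,\Gamma(k+N)}.
\]

\begin{theorem}\label{entropy}
Let $N\geq3$, and let $f\in\mathcal D_{N,m}$ be non-constant with $\Ent(f)<\infty$. Then
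\begin{equation}\label{entall}
\Ent(f)>\tfrac{N-1}{N}D_{N,m}\,\mathcal E(f).
\end{equation}
If $m=3$, or if $m=2$ and $N\in\{3,4\}$, then
\begin{equation}\label{entsharp}
\Ent(f)>D_{N,m}\,\mathcal E(f).
\end{equation}
\end{theorem}

No Euler--Lagrange equation is used. To prove \eqref{entsharp}, we pair $f^{\frac12+\frac zN}$ with itself through a zonal kernel that depends holomorphically on $z$. On the imaginary axis, Parseval's identity bounds the pairing by $1$. At $z=\frac N2$, its derivative is a multiple of the entropy minus a quadratic form. A contour integral links the two, and its remainder has a sign because the kernel is built from Laplace transforms of positive measures.

Complex powers and analytic families of operators belong to Stein's interpolation method \cite{Stein}, and obtaining an entropy by differentiation goes back to Hirschman \cite{Hirschman}. The moment conditions enter only through the polynomials of \cite{DGS}, which are used in \cite{Putterman,ZZ} to bound the mass of an atom. Inequality \eqref{entall} follows from a monotonicity formula for the heat flow. For a proof of the classical planar inequality by a nonlinear flow, see \cite{CCL}.

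\subsection{Outline of the paper}
Section \ref{prelim} contains facts about Gegenbauer coefficients and Laplace transforms, and the reduction to the entropy. Section \ref{contour} proves the contour integral estimate, and Section \ref{kernels} constructs the kernels to which it is applied. The heat flow is treated in Section \ref{heat}. The theorems are proved in Section \ref{proofs}. Appendix \ref{appopt} proves Proposition \ref{optimal}, and Appendix \ref{apptech} contains the elementary estimates needed for $m=2$.

\section{Preliminaries}\label{prelim}
Throughout, $N\geq3$ and $n:=\frac N2$. We write $t=\xi\cdot\eta$ for $\xi,\eta\in\SN$. Double integrals are taken with respect to $dw(\xi)\,dw(\eta)$. The Beta function is denoted by $B$.

\subsection{Gegenbauer polynomials}
Let $F_k=C_k^{(N-1)/2}/C_k^{(N-1)/2}(1)$, and for $K\in L^1(\sigma)$ set
\[
\widehat K(k):=\int_{-1}^1KF_k\,d\sigma,\qquad d\sigma:=\frac{(1-t^2)^{n-1}}{B(n,\frac12)}\,dt .
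\]
By the Funk--Hecke formula, the operator with kernel $K(\xi\cdot\eta)$ acts on $\mathcal H_k$ as multiplication by $\widehat K(k)$. Hence, for complex-valued $h\in L^2(\SN)$,
\begin{equation}\label{parseval}
\Big|\iint K(t)h(\xi)h(\eta)\Big|\leq\sup_{k\geq0}|\widehat K(k)|\int_{\SN}|h|^2dw .
\end{equation}

The three-term recurrence for $F_k$ gives
\begin{equation}\label{recurrence}
\widehat{tK}(k)=\frac{k}{2k+N-1}\widehat K(k-1)+\frac{k+N-1}{2k+N-1}\widehat K(k+1),
\end{equation}
which is a convex combination. By induction, $\widehat{t^j}(k)\geq0$ for all $j$ and $k$. This number vanishes for $j<k$ and is positive for $j=k$.

We also need the classical expansion of the logarithmic kernel; see \cite{Beckner} or \cite[Lemma 3.2]{GLWYb}. For $k\geq1$,
\begin{equation}\label{green}
\gamma_k=-n\int_{-1}^1\log(1-t)F_k\,d\sigma=n\sum_{j\geq k}\frac1j\,\widehat{t^j}(k).
\end{equation}

\begin{lemma}\label{lemG}
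For $\re z>0$, let $G_z(t):=\dfrac{B(n,\frac12)}{B(z,\frac12)}(1-t^2)^{z-n}$. Then $\widehat G_z(0)=1$, and for $j\geq1$,
\begin{equation}\label{Ghat}
\widehat G_z(2j)=\prod_{i=0}^{j-1}\frac{1-\frac{z}{n+i}}{1+\frac{z}{i+1/2}}.
\end{equation}
\end{lemma}

\begin{proof}
We have $F_{2j}(t)={}_2F_1(-j,j+n-\frac12;n;1-t^2)$; see \cite[\S\S18.5, 18.7]{NIST}. The Beta integral gives $\int(1-t^2)^iG_z\,d\sigma=(z)_i/(z+\frac12)_i$. Therefore
\[
\widehat G_z(2j)={}_3F_2\big(-j,\,j+n-\tfrac12,\,z;\ n,\,z+\tfrac12;\ 1\big).
\]
The Pfaff--Saalsch\"utz formula \cite[(16.4.3)]{NIST} states that
\[
{}_3F_2(-j,a,b;\,c,1+a+b-c-j;\,1)=\frac{(c-a)_j(c-b)_j}{(c)_j(c-a-b)_j}.
\]
With $(a,b,c)=(j+n-\frac12,z,n)$, the right side equals $\frac{(1/2)_j(n-z)_j}{(n)_j(z+1/2)_j}$, which is \eqref{Ghat}.
\end{proof}

Such products will be estimated by the elementary inequality
\begin{equation}\label{moebius}
|1-z/a|\leq|1+z/b|\qquad\text{for }\re z\geq0,\quad a\geq b>0.
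\end{equation}

Next we recall the polynomials of \cite{DGS}. Let $Z(\xi\cdot\eta)$ be the reproducing kernel of
\[
\mathcal H_0\oplus\dots\oplus\mathcal H_k\quad\text{if }m=2k,\qquad
\mathcal H_k\oplus\mathcal H_{k-2}\oplus\cdots\quad\text{if }m=2k+1.
\]
Then $Z(1)=\int Z^2d\sigma$ is the dimension of the space, and $Z^2$ is even in the second case. Put $p_m:=Z^2/Z(1)$ in the first case and $p_m:=(1+t)Z^2/Z(1)$ in the second. The polynomial $p_m$ has degree $m$ and satisfies
\begin{equation}\label{pm}
p_m\geq0\ \text{ on }[-1,1],\qquad\widehat p_m(0)=1,\qquad p_m(1)=D_{N,m}.
\end{equation}
In particular,
\[
p_1=1+t,\qquad p_2=\frac{(1+(N+1)t)^2}{N+2},\qquad p_3=(N+1)t^2(1+t).
\]
By the Funk--Hecke formula, every $f\in\mathcal D_{N,m}$ satisfies
\begin{equation}\label{markov}
\int_{\SN}p_m(\xi\cdot\eta)f(\eta)\,dw(\eta)=1\qquad\text{for all }\xi\in\SN .
\end{equation}

\subsection{Laplace transforms}
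Let $\mathcal C$ be the set of functions $M(z)=\int_{[0,\infty)}e^{-zy}d\mu(y)$, where $\mu$ is a nonnegative measure and the integral converges for $\re z>n$. This set is closed under sums and products. It contains the nonnegative constants, the functions $r^{z-n}$ with $0<r\leq1$, and the functions $(z+b)^{-1}$ with $b\geq-n$.

If $M\in\mathcal C$ is integrable on the line $\re z=N$, then Fourier inversion shows that $\mu$ has a continuous density on $\mathbb R$, and that
\begin{equation}\label{bromwich}
\frac1{2\pi}\int_{\mathbb R}M(N+is)e^{(N+is)y}ds\geq0\qquad\text{for every }y\in\mathbb R.
\end{equation}

\begin{lemma}\label{lemg}
Let $g(z):=B(n,\frac32)/B(z,\frac32)$ and $\kappa:=ng'(n)$. Then $\kappa>0$ and
\[
\frac{g(z)}{(z-n)^2}-\frac1{(z-n)^2}-\frac{\kappa}{n(z-n)}\in\mathcal C .
\]
In particular, $g(z)/(z-n)^2\in\mathcal C$.
\end{lemma}

\begin{proof}
The function $g$ is a positive multiple of $\Gamma(z+\frac32)/\Gamma(z)$, and $g(n)=1$. Hence $\kappa=n(\psi(n+\frac32)-\psi(n))>0$, where $\psi=\Gamma'/\Gamma$.

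For $\re b>0$ we have
\[
\frac{\Gamma(z+\frac32)}{\Gamma(z+\frac32+b)}=\frac1{\Gamma(b)}\int_0^\infty e^{-(z+\frac32)y}(1-e^{-y})^{b-1}dy .
\]
After two differentiations in $z$, this identity extends analytically to $\re b>-2$. We take $b=-\frac32$. Since $\Gamma(-\frac32)>0$, we obtain $g''(z)=\int_0^\infty y^2e^{-(z-n)y}\nu(y)\,dy$ with $\nu\geq0$. Integrating twice from $n$ gives
\begin{align*}
g(z)-1-g'(n)(z-n)&=\int_0^\infty\big(e^{-(z-n)y}-1+(z-n)y\big)\nu(y)\,dy\\
&=(z-n)^2\int_0^\infty e^{-(z-n)x}\int_x^\infty(y-x)\nu(y)\,dy\,dx.\qedhere
\end{align*}
\end{proof}

\subsection{Reduction to the entropy}
The following is the usual duality argument of \cite{Beckner,CL}.

\begin{lemma}\label{duality}
Let $\alpha>0$, $u\in H^{\frac N2}(\SN)$ and $f=e^{Nu}/\int_{\SN}e^{Nu}dw$. Then $f\in L^2(\SN)$ and
\[
\frac{N}{(N-1)!}J_{\alpha,N}(u)\geq\Ent(f)-\frac1\alpha\mathcal E(f).
\]
\end{lemma}

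\begin{proof}
Beckner's inequality for $2u$ gives $f\in L^2$. With $\phi=\log f$, the definition of $J_{\alpha,N}$ reads
\begin{equation}\label{Jphi}
\frac{N}{(N-1)!}J_{\alpha,N}(u)=\sum_{k\geq1}\frac{\alpha}{4\gamma_k}\|\phi_k\|_2^2+\int_{\SN}\phi\,dw .
\end{equation}
It remains to use $\int\phi\,dw=\Ent(f)-\sum_{k\geq1}\langle f_k,\phi_k\rangle$ together with
\[
\langle f_k,\phi_k\rangle\leq\frac{\alpha}{4\gamma_k}\|\phi_k\|_2^2+\frac{\gamma_k}{\alpha}\|f_k\|_2^2.\qedhere
\]
\end{proof}

\section{A contour integral estimate}\label{contour}

\begin{definition}
Let $z\mapsto K_z$ be a holomorphic map from $\{\re z>0\}$ to $L^1(\sigma)$, with $K_z$ real for real $z$. We call it \emph{admissible of order $m$} if the following conditions hold.
\begin{enumerate}
\item[(K1)] $K_n=p_m$, and $\widehat K_z(0)=1$ for all $z$.
\item[(K2)] $|\widehat K_z(k)|\leq1$ for all $k\geq0$ and $\re z>0$.
\item[(K3)] For each $t\in(-1,1)$, the function $K_z(t)/(z^2-n^2)^2$ belongs to $\mathcal C$.
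\item[(K4)] $\sup_t|K_z(t)|\leq C|z|^2$ on the line $\re z=N$.
\end{enumerate}
For such a family we set $\beta_k(K):=-n\,\partial_z\widehat K_z(k)\big|_{z=n}$.
\end{definition}

\begin{proposition}\label{key}
If $K$ is admissible of order $m$, then every positive continuous $f\in\mathcal D_{N,m}$ satisfies
\[
\Ent(f)\geq\sum_{k>m}\beta_k(K)\|f_k\|_2^2 .
\]
\end{proposition}

\begin{proof}
The function
\[
\Psi(z):=\iint K_z(t)\big(f(\xi)f(\eta)\big)^{\frac12+\frac zN}
\]
is holomorphic in $\{\re z>0\}$. By \eqref{parseval} and (K2),
\begin{equation}\label{Psibound}
|\Psi(z)|\leq\int_{\SN}f^{1+\re z/n}dw .
\end{equation}
From (K1) and \eqref{markov} we get $\Psi(n)=1$. Using also the symmetry in $\xi$ and $\eta$, and $\beta_0(K)=0$, we get
\[
n\Psi'(n)=\Ent(f)-\sum_{k>m}\beta_k(K)\|f_k\|_2^2 .
\]
So we must show that $\Psi'(n)\geq0$.

For $c>0$, $c\neq n$, put
\[
I(c):=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}\frac{4n^3\,\Psi(z)}{(z^2-n^2)^2}\,dz .
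\]
By \eqref{Psibound}, $\Psi$ is bounded in the strip $0<\re z\leq N$. The only pole of the integrand there is $z=n$. Thus, for $0<\varepsilon<n$, the residue theorem gives
\begin{equation}\label{residue}
I(N)-I(\varepsilon)=\frac{d}{dz}\Big|_{z=n}\frac{4n^3\Psi(z)}{(z+n)^2}=n\Psi'(n)-1 .
\end{equation}

\textbf{Step 1: The left line.} Since $\int f\,dw=1$, \eqref{Psibound} yields
\[
\limsup_{\varepsilon\to0}|I(\varepsilon)|\leq\frac1{2\pi}\int_{\mathbb R}\frac{4n^3\,ds}{(s^2+n^2)^2}=1 .
\]

\textbf{Step 2: The right line.} Let $y=\frac1N\log(f(\xi)f(\eta))$. By (K4) we may apply Fubini's theorem, which gives
\[
I(N)=4n^3\iint\sqrt{f(\xi)f(\eta)}\;\bigg[\frac1{2\pi i}\int_{N-i\infty}^{N+i\infty}\frac{K_z(t)}{(z^2-n^2)^2}\,e^{zy}dz\bigg].
\]
The bracket is nonnegative by (K3) and \eqref{bromwich}. Hence $I(N)\geq0$.

Letting $\varepsilon\to0$ in \eqref{residue}, we conclude that $n\Psi'(n)\geq0$.
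\end{proof}

\section{Construction of the kernels}\label{kernels}

\subsection{Three orders of vanishing moments}
With $g$ as in Lemma \ref{lemg}, define
\[
A_z(t):=g(z)\,p_3(t)\,(1-t^2)^{z-n}.
\]

\begin{proposition}\label{propA}
For every $N\geq3$, the family $A$ is admissible of order $3$. Moreover, $\beta_k(A)>(2N+2)\gamma_k$ for all $k\geq4$.
\end{proposition}

\begin{proof}
Holomorphy and $A_n=p_3$ are clear. Condition (K4) holds because $g(z)=O(|z|^{3/2})$ by Stirling's formula. Condition (K3) follows from Lemma \ref{lemg} and the factorization
\[
\frac{A_z(t)}{(z^2-n^2)^2}=p_3(t)\cdot(1-t^2)^{z-n}\cdot\frac{g(z)}{(z-n)^2}\cdot\frac1{(z+n)^2}.
\]

We now compute the coefficients. We have
\[
B(z,\tfrac12)=(1+2z)B(z,\tfrac32),\qquad B(z+1,\tfrac12)=2zB(z,\tfrac32).
\]
Writing $t^2=1-(1-t^2)$, we find
\begin{equation}\label{AG}
A_z=(1+t)\big[(1+2z)G_z-2zG_{z+1}\big].
\end{equation}
The bracket is even in $t$. Hence $\widehat A_z(0)=1$, which completes (K1). For $j\geq1$, \eqref{Ghat} gives
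\[
\widehat G_{z+1}(2j)=\frac{(n-1-z)(z+\frac12)}{(n+j-1-z)(z+j+\frac12)}\,\widehat G_z(2j)
\]
as an identity of rational functions. Consequently,
\begin{align}
\widehat A_z(2j)&=(1+2z)\,\widehat G_z(2j)\,\frac{(n+j-1)(j+\frac12)-\frac z2}{(n+j-1-z)(z+j+\frac12)}\notag\\
&=\frac{1-\frac{z}{(2j+1)(n+j-1)}}{1+\frac{z}{j+1/2}}\ \prod_{i=0}^{j-2}\frac{1-\frac z{n+i}}{1+\frac{z}{i+3/2}}.\label{Ahat}
\end{align}
Since $n\geq\frac32$, every factor has modulus at most $1$ by \eqref{moebius}. By \eqref{AG} and \eqref{recurrence}, $\widehat A_z(2j+1)$ is a convex combination of $\widehat A_z(2j)$ and $\widehat A_z(2j+2)$. This proves (K2).

Finally,
\[
-n\,\partial_zA_z\big|_{z=n}=-\kappa p_3-np_3\log(1-t^2)
=-\kappa p_3+n(N+1)\sum_{j\geq4}\frac{t^j}{\lfloor j/2\rfloor-1},
\]
with convergence in $L^1(\sigma)$. For $k\geq4$, the positivity of the numbers $\widehat{t^j}(k)$ and \eqref{green} give
\[
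\beta_k(A)=n(N+1)\sum_{j\geq k}\frac{\widehat{t^j}(k)}{\lfloor j/2\rfloor-1}
>n(N+1)\sum_{j\geq k}\frac2j\,\widehat{t^j}(k)=(2N+2)\gamma_k.\qedhere
\]
\end{proof}

\begin{remark}
The same reasoning reproves the inequality in Theorem \ref{thmA}. Take $K_z=(1+t)G_z$. Conditions (K1) and (K2) with $m=1$ follow from Lemma \ref{lemG}, \eqref{moebius} and \eqref{recurrence}. Conditions (K3) and (K4) follow from
\[
\frac1{B(z,\frac12)}=\frac z\pi B(z+\tfrac12,\tfrac12),
\]
since $B(z+\frac12,\frac12)$ and $z/(z-n)$ belong to $\mathcal C$. For $k\geq2$ we have $\beta_k(K)=n\sum_{j\geq k}\widehat{t^j}(k)/\lfloor j/2\rfloor\geq2\gamma_k$. One then concludes as in Section \ref{proofs}.
\end{remark}

\subsection{Two orders of vanishing moments}
Here we cancel the cubic term of $A_n$ by adding a polynomial in $t$. From \eqref{Ahat} and \eqref{recurrence},
\begin{equation}\label{Alow}
\widehat A_z(1)=\frac1{1+\frac{2z}3},\qquad
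\widehat A_z(2)=\frac{1-\frac z{3n}}{1+\frac{2z}3},\qquad
\widehat A_z(3)=\frac{1-\frac{3z}{5n}}{(1+\frac{2z}3)(1+\frac{2z}5)}.
\end{equation}
Set
\[
q(t):=\frac{N+1}{n(N+2)}\Big(1+(2N+3)t+\frac{(N+2)^2}{2}t^2\Big).
\]
Expanding both sides shows that
\begin{equation}\label{p2p3}
(n+1)p_3+n(1-t)q=(N+1)p_2 .
\end{equation}
Define
\begin{equation}\label{defV}
Q_z:=(1-t)\Big[q+\Big(\frac{z-n}{z+n}\Big)^2(1-q)\Big],\qquad
V_z:=\frac{(n+1)A_z+zQ_z}{z+n+1}.
\end{equation}
The term containing $(z-n)^2$ affects neither $V_n$ nor $\beta_k(V)$. It is there to secure (K3).

\begin{proposition}\label{propV}
For $N\in\{3,4\}$, the family $V$ is admissible of order $2$. Moreover, $\beta_k(V)>(N+2)\gamma_k$ for all $k\geq3$.
\end{proposition}

\begin{proof}
By \eqref{p2p3}, $V_n=p_2$ and $\int(1-t)q\,d\sigma=1$. Hence $\widehat Q_z(0)=1$, and (K1) holds. Condition (K4) is inherited from $A$. Conditions (K2) and (K3) are proved in Lemmas \ref{lemK2} and \ref{lemK3}.

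For $k\geq4$ we have $\widehat Q_z(k)=\widehat A_n(k)=0$. Hence, by Proposition \ref{propA},
\[
\beta_k(V)=\frac{n+1}{N+1}\beta_k(A)>(N+2)\gamma_k .
\]
For $k=3$, \eqref{p2p3} gives $n\widehat Q_n(3)=-(n+1)\widehat A_n(3)$. Since $\partial_zQ_z$ vanishes at $z=n$, \eqref{Alow} yields
\begin{align*}
(N+1)\beta_3(V)&=(n+1)\big(\widehat A_n(3)+\beta_3(A)\big)\\
&=\frac{3(N+2)}{(N+3)(N+5)}\Big(\frac52+\frac N{N+3}+\frac N{N+5}\Big).
\end{align*}
This equals $\frac{135}{128}$ for $N=3$ and $\frac{443}{441}$ for $N=4$. Both numbers exceed $(N+1)(N+2)\gamma_3=1$.
\end{proof}

\section{Monotonicity along the heat flow}\label{heat}
In this section $m\geq1$ is arbitrary. Put $\Lambda:=\frac{N-1}ND_{N,m}$ and $\lambda_k:=k(k+N-1)$.

\begin{proposition}\label{fisher}
If $f\in\mathcal D_{N,m}$ is smooth, positive and non-constant, then
\[
\int_{\SN}\frac{|\nabla f|^2}{f}\,dw>2\Lambda\sum_{k>m}\lambda_k\gamma_k\|f_k\|_2^2 .
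\]
\end{proposition}

\begin{proof}
Write $p=p_m$. For $\xi\neq\eta$, let $R$ be the orthogonal reflection of $\mathbb R^{N+1}$ that exchanges $\xi$ and $\eta$.

Fix $\xi$ and $v\perp\xi$, and put $\ell=v\cdot\eta$. With derivatives taken on the sphere in the variable $\eta$,
\[
Rv=v+\frac{\ell}{1-t}(\xi-\eta)=\nabla\ell+\frac{\ell}{1-t}\nabla t .
\]
We have $\Delta\ell=-N\ell$, $\Delta t=-Nt$, $|\nabla t|^2=1-t^2$ and $\nabla\ell\cdot\nabla t=-t\ell$. It follows that $Rv\cdot\nabla t=\ell$ and $\operatorname{div}(Rv)=-(N-1)\ell/(1-t)$. Therefore
\[
\operatorname{div}\big(p(t)Rv\big)=-H'(t)\,\ell,\qquad\text{where }H':=\frac{(N-1)p}{1-t}-p'.
\]

The field $p(t)Rv$ is bounded, so integration by parts produces no boundary term at $\eta=\xi$. We obtain
\begin{equation}\label{ibp}
\int_{\SN}p(t)\,Rv\cdot\nabla f(\eta)\,dw(\eta)=v\cdot\nabla_\xi\int_{\SN}H(t)f(\eta)\,dw(\eta).
\end{equation}
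Differentiation under the integral is allowed because $\nabla_\xi H(t)=O(|\xi-\eta|^{-1})$.

The function $H$ differs from $-(N-1)p(1)\log(1-t)$ by a polynomial of degree at most $m$. By \eqref{green} and \eqref{pm}, $\widehat H(k)=2\Lambda\gamma_k$ for $k>m$. Taking $v=\nabla f(\xi)$ in \eqref{ibp} and integrating in $\xi$ gives
\[
\iint p(t)\,R\nabla f(\xi)\cdot\nabla f(\eta)=2\Lambda\sum_{k>m}\lambda_k\gamma_k\|f_k\|_2^2 .
\]
Let $X=\nabla\log f$. Expanding the square and using \eqref{markov}, we arrive at
\[
\int_{\SN}\frac{|\nabla f|^2}{f}\,dw-2\Lambda\sum_{k>m}\lambda_k\gamma_k\|f_k\|_2^2
=\frac12\iint p(t)\,|RX(\xi)-X(\eta)|^2f(\xi)f(\eta).
\]

Suppose that the right side vanishes. Then $RX(\xi)=X(\eta)$ for all $\eta\neq\xi$ near $\xi$. Choose $\xi$ with $X(\xi)\neq0$, and let $\eta\to\xi$ along the geodesic tangent to $X(\xi)$. In the limit we get $-X(\xi)=X(\xi)$, a contradiction.
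\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{entropy}]
For $\tau>0$, the function $f^\tau=e^{\tau\Delta}f$ is smooth, positive and non-constant. It belongs to $\mathcal D_{N,m}$, since $f^\tau_k=e^{-\lambda_k\tau}f_k$. By Jensen's inequality, $\Ent(f^\tau)\leq\Ent(f)$.

To prove \eqref{entsharp}, take $K=A$ if $m=3$ and $K=V$ if $m=2$. By Propositions \ref{propA} and \ref{propV}, $\beta_k(K)>D_{N,m}\gamma_k>0$ for all $k>m$. We apply Proposition \ref{key} to $f^\tau$ and let $\tau\to0$. Monotone convergence gives
\[
\Ent(f)\geq\sum_{k>m}\beta_k(K)\|f_k\|_2^2>D_{N,m}\,\mathcal E(f).
\]

To prove \eqref{entall}, put $\Phi(\tau)=\Ent(f^\tau)-\Lambda\mathcal E(f^\tau)$. By Proposition \ref{fisher},
\[
\Phi'(\tau)=-\int_{\SN}\frac{|\nabla f^\tau|^2}{f^\tau}\,dw+2\Lambda\sum_{k>m}\lambda_k\gamma_k\|f^\tau_k\|_2^2<0 .
\]
Since $f^\tau\to1$ uniformly as $\tau\to\infty$, we have $\Phi(\tau)\to0$. Hence $\Phi>0$. For $0<\tau\leq1$ it follows that
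\[
\Ent(f)\geq\Lambda\mathcal E(f^\tau)+\Phi(1).
\]
Letting $\tau\to0$ proves \eqref{entall}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{allm}]
Constants belong to $\mathcal L_{N,m}$, and $J_{\alpha,N}$ vanishes on them. Let $u\in\mathcal L_{N,m}$ be non-constant. Then $f=e^{Nu}/\int e^{Nu}dw$ is a non-constant element of $\mathcal D_{N,m}\cap L^2$. In the stated ranges of $\alpha$, Theorem \ref{entropy} gives $\Ent(f)>\frac1\alpha\mathcal E(f)$. By Lemma \ref{duality}, $J_{\alpha,N}(u)>0$.
\end{proof}

\appendix

\section{Optimality of the coefficients}\label{appopt}

\begin{proof}[Proof of Proposition \ref{optimal}]
Take $Y\in\mathcal H_{m+1}$ with $\|Y\|_2=1$. For small $\varepsilon$, the function $u=\frac1N\log(1+\varepsilon Y)$ lies in $\mathcal L_{N,m}$. The right side of \eqref{Jphi} equals
\[
\varepsilon^2\Big(\frac{\alpha}{4\gamma_{m+1}}-\frac12\Big)+O(\varepsilon^3).
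\]
Hence $\alpha\geq2\gamma_{m+1}=\binom{N+m}{N}^{-1}$.

Now let $m\in\{2,3\}$ and $D=D_{N,m}$. We use a sum of bubbles, as is done for $m=1$ in \cite[Appendix A]{GLWYa}. Let $v_1,\dots,v_D\in\SN$ be the vertices of a regular simplex if $m=2$, and of a regular cross-polytope if $m=3$. Put
\[
u_\varepsilon=\sum_{j=1}^D\varphi_j,\qquad\varphi_j(\xi)=-\log(1+\varepsilon-v_j\cdot\xi).
\]
The function $u_\varepsilon$ is invariant under the symmetry group of the polytope, which acts irreducibly on $\mathbb R^{N+1}$. So the first moments of $e^{Nu_\varepsilon}$ vanish, and its second moment matrix is a multiple of the identity. For $m=3$ the function is also even. Thus $u_\varepsilon\in\mathcal L_{N,m}$.

By conformal covariance, $P_N\varphi_j=(N-1)!(\rho_j-1)$, where $\rho_j=e^{N\varphi_j}/\int e^{N\varphi_j}dw$. Put $L=\log\frac1\varepsilon$. As $\varepsilon\to0$, we have $u_\varepsilon\leq L+O(1)$ and $\int u_\varepsilon\,dw=O(1)$. Therefore
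\[
\int_{\SN}u_\varepsilon P_Nu_\varepsilon\,dw\leq(N-1)!\,DL+O(1).
\]
On the ball of radius $\sqrt\varepsilon$ about $v_1$ we have $u_\varepsilon\geq L-O(1)$. Hence $\log\int e^{Nu_\varepsilon}dw\geq\frac N2L-O(1)$. Altogether,
\[
J_{\alpha,N}(u_\varepsilon)\leq\frac{(N-1)!}{2}(\alpha D-1)L+O(1),
\]
which tends to $-\infty$ if $\alpha<1/D$.
\end{proof}

\section{Technicalities}\label{apptech}
Throughout this appendix $N\in\{3,4\}$, so that
\[
q=\tfrac4{15}(2+18t+25t^2)\quad(N=3),\qquad q=\tfrac5{12}(1+11t+18t^2)\quad(N=4).
\]

\begin{lemma}\label{lemK2}
The family $V$ satisfies \textup{(K2)}.
\end{lemma}

\begin{proof}
For $k\geq4$ we have $|\widehat V_z(k)|\leq|\widehat A_z(k)|\leq1$. For $1\leq k\leq3$, the function $\widehat V_z(k)$ is real rational and bounded in $\{\re z\geq0\}$. By the maximum principle, it suffices to take $z=is$ with $s>0$. Put
\[
v=\frac{s^2}{s^2+9/4},\qquad\theta=1-\Big(\frac{z-n}{z+n}\Big)^2=\frac{4nz}{(z+n)^2}.
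\]
Then $|z\theta|\leq4nv$.

Let $r_k$ be the $k$-th coefficient of $(1-t)q$. We compute it from \eqref{p2p3}, from \eqref{Alow} at $z=n$, and from $\widehat p_2(1)=\frac2{N+2}$ and $\widehat p_2(2)=\frac{2(N+1)}{(N+2)(N+3)}$. The result is
\[
(r_1,r_2,r_3)=\big(\tfrac7{30},\tfrac7{45},-\tfrac5{24}\big)\quad(N=3),\qquad
(r_1,r_2,r_3)=\big(\tfrac4{21},\tfrac16,-\tfrac17\big)\quad(N=4).
\]

\textbf{The cases $k=2,3$.} Here $\widehat Q_z(k)=\theta r_k$. By \eqref{Alow}, $|\widehat A_z(2)|^2\leq1-\frac89v$ and $|\widehat A_z(3)|^2\leq1-v$. Hence
\[
|\widehat A_z(2)|\leq1-\tfrac49v,\qquad|\widehat A_z(3)|\leq1-\tfrac12v .
\]
In both dimensions, $4n|r_2|\leq\frac49(n+1)$ and $4n|r_3|\leq\frac12(n+1)$. So the numerator of $\widehat V_z(k)$ has modulus at most $n+1\leq|z+n+1|$.

\textbf{The case $k=1$.} Write $a=\widehat A_z(1)$ and
\[
b=\widehat Q_z(1)=-\tfrac1{N+1}+\theta\big(r_1+\tfrac1{N+1}\big).
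\]
Since $|1-\theta|=1$, we have $|b|\leq2r_1+\frac1{N+1}<1$. Also $|a|^2=1-v$ and $s\im\bar a=\frac32v$. Because $n\geq\frac32$,
\[
\arg(\bar a\theta)=\arctan\tfrac{2s}3+\tfrac\pi2-2\arctan\tfrac sn\in(0,\pi).
\]
Thus $s\im(\bar ab)\geq-\frac{3v}{2(N+1)}$, and
\begin{align*}
|(n+1)a+isb|^2&=(n+1)^2|a|^2+s^2|b|^2-2(n+1)s\im(\bar ab)\\
&\leq(n+1)^2(1-v)+s^2+\frac{3(n+1)}{N+1}v\leq(n+1)^2+s^2.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lemK3}
The family $V$ satisfies \textup{(K3)}.
\end{lemma}

\begin{proof}
Fix $t\in(-1,1)$, write $q=q(t)$, and set
\[
\omega=\frac{(n+1)p_3(t)}{n(1-t)},\qquad x_0=-n\log(1-t^2).
\]
Then $\omega\geq0$, and $\omega+q\geq0$ by \eqref{p2p3}. The minimum of the polynomial $q$ is $-\frac{124}{375}$ for $N=3$ and $-\frac{245}{864}$ for $N=4$. Hence $q\geq-\frac13$.

By \eqref{defV},
\[
\frac{V_z(t)}{(z^2-n^2)^2}=\frac{1-t}{(z+n+1)(z+n)}\cdot\frac{M(z)}{z+n},
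\]
where
\[
M(z)=n\omega\,(1-t^2)^{z-n}\frac{g(z)}{(z-n)^2}+\frac{qz}{(z-n)^2}+\frac{(1-q)z}{(z+n)^2}.
\]
By Lemma \ref{lemg}, $M$ is the sum of an element of $\mathcal C$ and $\int_0^\infty e^{-(z-n)y}\,\Xi(ny)\,dy$, where
\[
\Xi(x)=\omega(\kappa+x-x_0)\mathbf 1_{\{x>x_0\}}+q(1+x)+(1-q)(1-x)e^{-2x}.
\]
Division by $z+n$ corresponds to convolution with $e^{-2x}$. It therefore suffices to prove that
\begin{equation}\label{goal}
\int_0^Xe^{2x}\,\Xi(x)\,dx\geq0\qquad\text{for all }X\geq0 .
\end{equation}

Let $e(x)=(1-x)e^{-2x}$. Then $0\leq e\leq1$ on $[0,1]$, and $-\frac1{40}\leq e\leq0$ on $[1,\infty)$. Moreover,
\begin{equation}\label{Xilow}
\Xi(x)\geq q\big(1+x-e(x)\big)+e(x).
\end{equation}
If $q\geq\frac1{80}$, this gives $\Xi\geq0$, and \eqref{goal} follows.

From now on assume $q<\frac1{80}$. The convex polynomial $q$ is at least $\frac1{30}$ at $t=-\frac1{10}$ and at $t=-\frac35$. Hence $a:=-t$ lies in $(\frac1{10},\frac35)$.

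\textbf{Step 1: \eqref{goal} holds for $X\leq x_0$.} Suppose $q\geq0$. Since $x_0\leq2\log\frac{25}{16}<1$, \eqref{Xilow} gives $\Xi\geq0$ on $[0,x_0]$.

Suppose $q<0$. Then $a<\frac{9+\sqrt{31}}{25}$ for $N=3$, and $a<\frac12$ for $N=4$. These bounds give $x_0<0.623$ and $x_0<0.576$ respectively, so $x_0<\frac58$. By \eqref{Xilow} and $q\geq-\frac13$,
\[
3e^{2x}\,\Xi(x)\geq4(1-x)-(1+x)e^{2x}.
\]
The right side is decreasing, and its integral over $[0,\frac58]$ is $\frac9{16}(\frac72-e^{5/4})>0$. So its integral over $[0,X]$ is nonnegative for every $X\leq\frac58$.

\textbf{Step 2: $\Xi\geq0$ on $(x_0,\infty)$.} Let $S=\kappa\omega+q(1+x_0)$. For $x>x_0$,
\[
\Xi(x)=S+(\omega+q)(x-x_0)+(1-q)e(x)\geq S-\tfrac43\cdot\tfrac1{40}.
\]
It remains to show that $S\geq\frac1{30}$. We have $\omega=ca^2\frac{1-a}{1+a}$, where
\begin{align*}
N=3:&\qquad c=\tfrac{20}3,\quad\kappa=3\log2-\tfrac34,\quad\kappa c>\tfrac{44}5;\\
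N=4:&\qquad c=\tfrac{15}2,\quad\kappa=\tfrac{62}{15}-4\log2,\quad\kappa c>10 .
\end{align*}
The function $a^2\frac{1-a}{1+a}$ increases on $[\frac1{10},\frac35]$. So if $q\geq0$, then $S\geq\frac{44}5\cdot\frac9{1100}>\frac1{30}$.

If $q<0$, we use $x_0\leq na^2/(1-a^2)$ to get
\[
(1-a^2)S\geq\kappa c\,a^2(1-a)^2+q\,\big(1+(n-1)a^2\big).
\]
For $N=3$ this gives
\begin{align*}
30(1-a^2)S-1&\geq15-144a+472a^2-600a^3+364a^4\\
&=\tfrac35(5-24a+20a^2)^2+a^2\big(\tfrac{32}5-24a+124a^2\big).
\end{align*}
For $N=4$ it gives
\begin{align*}
60(1-a^2)S-2&\geq23-275a+1075a^2-1475a^3+1050a^4\\
&=23(1-6a+5a^2)^2+a+a^2\big(17-95a+475a^2\big).
\end{align*}
In each case the last quadratic has negative discriminant, so the right side is positive. Hence $S\geq\frac1{30}$.

Steps 1 and 2 together prove \eqref{goal}.
\end{proof}

\end{document}
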